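\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bF}{{\mathbb F}}
\newcommand{\RP}{{\mathbb R}{\mathrm P}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Sign}{\operatorname{Sign}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Pin}{\operatorname{Pin}}
\newcommand{\rk}{\operatorname{rk}}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{prop}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{say}[subsection]{}

\title[Exotic projective spaces and lens spaces]
{Sasaki--Einstein metrics on exotic projective spaces and lens spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

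\begin{document}
\begin{abstract}
We construct Einstein metrics on free quotients of links of hypersurface
singularities. Every Brieskorn homotopy projective space of dimension $4k+1$
carries infinitely many Sasaki--Einstein metrics; this includes all four smooth
manifolds homotopy equivalent to $\RP^5$. Every free smooth action of $\bZ/3$ on
$S^5$ preserves a Sasaki--Einstein metric. We also decide which of the
$5$-manifolds with fundamental group $\bZ/2$ classified by Hambleton and Su are
Sasaki--Einstein.
\end{abstract}
\maketitle

\section{Introduction}
The first Einstein metrics on exotic spheres were constructed by Boyer, Galicki
and Koll\'ar \cite{BGK} on links of Brieskorn singularities. Their method gave
finitely many families in each dimension. Later Collins and Sz\'ekelyhidi
\cite{CS} found infinitely many families on $S^5$, and Liu, Sano and Tasin
\cite{LST} did so on every homotopy sphere of odd dimension at least $5$ which
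bounds a parallelizable manifold. All these metrics are Sasaki--Einstein.

Less is known about the same existence problem in the presence of a fundamental
group. There are three classical test cases.
\begin{enumerate}
\item[(1)]
The quotients of the Brieskorn spheres $z_1^2+\dots+z_{2k+1}^2+w^d=0$, $d$ odd,
by the involution $z\mapsto -z$. They are homotopy equivalent to $\RP^{4k+1}$
and represent at least $4^k$ oriented diffeomorphism types (\cite{AB},
\cite{Giffen}, \cite{Browder}). They have Sasakian metrics of positive Ricci
curvature by Boyer, Galicki and Nakamaye \cite[Theorem C]{BGN} (see also
\cite{ST}, \cite{DG}), and for $k=1$ they have metrics of non-negative sectional
curvature \cite{GZ}.
\item[(2)]
Homotopy lens spaces. Examples covered by Brieskorn spheres go back to Orlik
\cite{Orlik}, and metrics of positive Ricci curvature on such quotients are
given in \cite{ST}.
\item[(3)]
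Closed orientable $5$-manifolds such that $\pi_1=\bZ/2$ and $\pi_2$ is
torsion-free with trivial action. Hambleton and Su classified them and raised
the question of which ones carry Sasakian or Einstein metrics
\cite[\S1 and Remark 3.10]{HS}.
\end{enumerate}
Here we solve the existence problem for Sasaki--Einstein metrics in the cases (1)
and (3), and in the case (2) for the group $\bZ/3$ in dimension $5$.

On the universal covers our metrics are those of \cite{CS} and \cite{LST}. What
is new is the identification of the quotients. The difficulty is that the usual
equations cannot be used: for large $d$ the singularity in (1) violates the
Lichnerowicz obstruction of \cite{GMSY}. One has to make the exponents large and
almost equal, and to keep control of the diffeomorphism type of the quotient.

In \S3, we prove that every manifold in (1) has infinitely many Sasaki--Einstein
metrics (Theorem~\ref{projective}). Thus positive Ricci curvature in the theorem
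of Boyer, Galicki and Nakamaye can be replaced by the Einstein condition.
In \S4, we prove that every free smooth action of $\bZ/3$ on $S^5$ preserves a
Sasaki--Einstein metric (Theorem~\ref{three}). We also show that the homotopy
type of any $5$-dimensional lens space with fundamental group of order at least
$3$ contains infinitely many non-homeomorphic Sasaki--Einstein manifolds.
In \S5, we prove that a manifold in (3) is Sasaki--Einstein if and only if its
universal cover is spin (Theorem~\ref{five}). We do not decide whether the
remaining manifolds in (3) have Einstein metrics which are not Sasakian.

\section{Preliminaries}
Manifolds and actions are smooth. We refer to \cite{BG} for Sasakian geometry,
to \cite{Milnor} for hypersurface singularities and to \cite{Wall} for surgery.
The real line bundle associated with a double cover is denoted by $\lambda$.

\begin{defn}
A closed Riemannian manifold $(M,g)$ of dimension $2n-1$ is
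\textsl{Sasaki--Einstein} if the cone metric $dr^2+r^2g$ on $\bR_{>0}\times M$
is K\"ahler and Ricci-flat. Then $\operatorname{Ric}(g)=(2n-2)g$.
\end{defn}

The quotient by a finite group which acts freely and preserves the Sasakian
structure is again Sasaki--Einstein. With the above normalization the volume is
locally constant on the moduli space of Einstein metrics \cite[12.52]{Besse}.
Hence a sequence of Sasaki--Einstein metrics with volumes tending to $0$ meets
infinitely many components of this space.

For a weighted homogeneous polynomial $F$ on $\bC^{n+1}$ with an isolated
critical point, put $\Sigma_F=\{F=0\}\cap S^{2n+1}$. Let $X_F$ be the compact
Milnor fibre. Its boundary is identified with $\Sigma_F$, equivariantly for the
diagonal unitary matrices which preserve $F$. The manifold $X_F$ is
$(n-1)$-connected and $\Sigma_F$ is $(n-2)$-connected.

\begin{prop}[{\cite[Theorem 1.4]{LST}}]
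\label{LST}
Let $F=z_0^{b_0}+\dots+z_n^{b_n}$, where $n\ge3$ and
$2\le b_0\le\dots\le b_n$. If
\[
1<\sum_{i=0}^n\frac1{b_i}<1+\frac n{b_n},
\]
then $\Sigma_F$ has a Sasaki--Einstein structure whose Reeb field generates the
weighted circle action.
\end{prop}

\begin{say}
\label{suspension}
Let $f(x,y)$ be a reduced weighted homogeneous polynomial, singular at the
origin, of degree $D$ for coprime weights $(\alpha,\beta)$. Put $F=uv+f(x,y)$.
The torus $H=S^1\times S^1$ acts on $\Sigma_F$ by
\[
(s,t)\cdot(u,v,x,y)=(su,\ s^{-1}t^Dv,\ t^\alpha x,\ t^\beta y).
\]
The Thom--Sebastiani isomorphism
$H_3(X_F)\simeq H_1(X_{uv})\otimes H_1(X_f)\simeq H_1(X_f)$ is equivariant for
the diagonal unitary matrices which preserve $F$. It changes the sign of the
intersection form \cite[\S\S2.7, 2.8]{AGV}. The group $H_2(\Sigma_F)$ is the
cokernel of this form. So it is free of rank $r$, where $r+1$ is the number of
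branches of $f=0$.
\end{say}

\begin{prop}[{\cite[\S8]{CS}}]
\label{CS}
Let $F=uv+f(x,y)$ and $p,q\ge2$. Assume one of the following:
\begin{enumerate}
\item[(i)] $f=x^p+y^q$, $\ 2p>q$ and $2q>p$;
\item[(ii)] $f=x^py+y^q$, $\ 2(q-1)>p$ and $2pq+1>q^2+p$.
\end{enumerate}
Then $\Sigma_F$ has an $H$-invariant Sasaki--Einstein structure. Its Reeb field
gives the same weight to $u$ and $v$.
\end{prop}

\begin{say}
\label{volume}
In all our applications the weights of the Reeb field, scaled so that $F$ has
degree $1$, are of the form $(\frac12,\frac12,\omega_1,\dots,\omega_{n-1})$.
By \cite[(3.18)]{GMSY},
\[
\frac{\Vol(\Sigma_F)}{\Vol(S^{2n-1})}=
\frac{4(\omega_1+\dots+\omega_{n-1})^n}{n^n\,\omega_1\cdots\omega_{n-1}}.
\]
This tends to $0$ if the $\omega_i$ tend to $0$ and their ratios stay bounded.
\end{say}

\begin{say}
\label{framing}
Let $F$ be any polynomial invariant under a diagonal involution $\tau$ which
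changes the signs of $e$ coordinates. Let $\widetilde W$ be a compact domain in
the regular part of a level set of $F$, on which $\tau$ acts freely. The
differential $dF$ trivializes the normal bundle equivariantly. So
$W=\widetilde W/\tau$ satisfies
\begin{equation}
\label{tangent}
TW\oplus\bC\simeq(\bC^e\otimes_\bR\lambda)\oplus\bC^{n+1-e}.
\end{equation}
In particular $TW$ is stably isomorphic to $2e\lambda$. A diagonal unitary matrix
which preserves $F$ and $\widetilde W$ acts on the right hand side by a constant
element of the connected group $U(e)\times U(n+1-e)$. Therefore it preserves
\eqref{tangent} up to homotopy.
\end{say}

\begin{say}
\label{homotopy}
Let $M$ be the quotient of an oriented homotopy $(2n-1)$-sphere, $n\ge3$, by a
free action of $G=\bZ/m$, and let $L$ be a linear quotient of $S^{2n-1}$ by $G$.
Both fundamental classes generate $H_{2n-1}(BG)=\bZ/m$. They are equal if and
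only if there is a homotopy equivalence $M\to L$ of degree $1$ which induces the
identity on $G$ (see \cite[\S14E]{Wall}). For $m=2,3$ it follows that $M$ is
always homotopy equivalent to $L$.
\end{say}

\begin{prop}[{\cite[\S13A]{Wall}}, see also \cite{HT}]
\label{Lgroups}
The Whitehead groups of $\bZ/2$ and $\bZ/3$ vanish. For the trivial orientation
character the following hold.
\begin{enumerate}
\item[(i)]
The augmentation induces an isomorphism
$L_{4k+2}(\bZ[\bZ/2])\simeq L_{4k+2}(\bZ)$. The latter group is $\bZ/2$,
detected by the Arf invariant.
\item[(ii)]
$L_6(\bZ[\bZ/3])=L_6(\bZ)\oplus\bZ$. The multisignature of a generator of the
second summand is $\pm4(\chi-\overline\chi)$, where $\chi$ is a non-trivial
character.
\end{enumerate}
\end{prop}

\section{Homotopy projective spaces of Brieskorn type}

\begin{say}
\label{notation}
Let $n=2k+1\ge3$. Let $a_1,\dots,a_n,d$ be pairwise coprime odd positive
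integers, and put $a=(a_1,\dots,a_n)$. Denote by $\Sigma(a;d)$ and $X(a;d)$ the
link and the Milnor fibre of
\[
z_1^{2a_1}+\dots+z_n^{2a_n}+w^d.
\]
By \cite[Satz 1]{Brieskorn}, $\Sigma(a;d)$ is a homotopy sphere. The involution
$\tau(z,w)=(-z,w)$ acts freely on it, and we put $Q(a;d)=\Sigma(a;d)/\tau$. If
all $a_i$ are $1$, we write $\Sigma(d)$, $X(d)$ and $Q(d)$. The manifolds $Q(d)$
are the \textsl{Brieskorn homotopy projective spaces}.

Put $h(z)=z_1^2+\dots+z_n^2$ and
\[
V=\{z\in S^{2n-1}\mid h(z)=0\},\qquad Y=V/\pm1.
\]
The manifold $V$ is the Stiefel manifold of orthonormal $2$-frames in $\bR^n$.
The circle acts on $V$ and $Y$ by scalar multiplication.
\end{say}

First we show that $Q(d)$ is periodic in $d$. For the links themselves,
periodicity of this kind is studied in \cite{DK}.

\begin{lem}
\label{extension}
Assume $k\ge2$. Let $\varphi$ be the diffeomorphism $(x,s)\mapsto(sx,s)$ of
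$Y\times S^1$. Then there is an integer $J\ge1$ such that $\varphi^J$ extends to
a diffeomorphism of $Y\times D^2$.
\end{lem}

\begin{proof}
Since $n\ge5$ is odd, $V$ is a simply connected rational homology sphere of
dimension $4k-1$. The map $-1$ of $V$ belongs to the circle action. Hence $Y$ is
an orientable rational homology sphere, and $\pi_1(Y)=\bZ/2$ acts trivially on
all $\pi_i(Y)$. These groups are finitely generated, and they are finite for
$i\ne4k-1$. As $H^{4k-2}(Y;\bQ)=0$, all the groups $H^i(Y;\pi_{i+1}(Y))$ are
finite. By obstruction theory, $\pi_1(\operatorname{Map}(Y,Y),\operatorname{id})$
is finite.

So for some $J_0\ge1$ the loop $s\mapsto(x\mapsto s^{J_0}x)$ bounds a disc in
$\operatorname{Map}(Y,Y)$. This disc extends $\varphi^{J_0}$ to a homotopy
equivalence $\Phi$ of $Y\times D^2$. Each power $\Phi^i$, $i\ge1$, is a simple
homotopy equivalence which is a diffeomorphism on the boundary. Thus it
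represents an element of the smooth structure set $\mathcal S$ of $Y\times D^2$
relative to the boundary. Consider the surgery exact sequence
\[
L_{4k+2}(\bZ[\bZ/2])\longrightarrow\mathcal S\longrightarrow
[(Y\times D^2)/(Y\times S^1),\,G/O].
\]
The left term is finite by Proposition~\ref{Lgroups}. The groups $\pi_i(G/O)$ are
finitely generated and are finite unless $4\mid i$. Therefore all
$H^{i-2}(Y;\pi_i(G/O))$ are finite, and so is the right term. Hence $\mathcal S$
is finite, and $\Phi^i$, $\Phi^j$ represent the same element for some $i>j$. This
means that there is a diffeomorphism $\Psi$ of $Y\times D^2$ such that
$\Phi^j\circ\Psi$ is homotopic to $\Phi^i$ relative to the boundary. On the
boundary, $\Psi=\varphi^{(i-j)J_0}$.
\end{proof}

\begin{prop}
\label{periodic}
Assume $k\ge2$ and let $J$ be as in Lemma~\ref{extension}. Then $Q(d+2J)$ is
diffeomorphic to $Q(d)$ for every odd $d\ge1$.
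\end{prop}

\begin{proof}
Using the weighted action of $\bR_{>0}$, identify $\Sigma(d)$ with
\[
\{(z,w)\mid |z|=1,\ h(z)+w^d=0\}.
\]
For $x\in V$ and $b\in\bC$ with $|b|<1$, the unit vector
$z=(x+b\overline x)/\sqrt{1+|b|^2}$ satisfies $h(z)=2b/(1+|b|^2)$. This defines a
diffeomorphism from $V\times\{|b|<1\}$ onto $\{z\in S^{2n-1}\mid |h(z)|<1\}$.
Indeed $h(z)$ determines $b$, and $x$ is the unit vector in the direction of
$z-b\overline z$. Write $x=\pi(z)$. Then $\pi(sz)=s\pi(z)$ for $s\in S^1$.

Cut $\Sigma(d)$ into $N_d=\{|h|\le\frac12\}$ and $C_d=\{|h|\ge\frac12\}$. The map
$(z,w)\mapsto(\pi(z),2^{1/d}w)$ identifies $N_d$ with $V\times D^2$. Putting
$s=w/|w|$, we have
\[
C_d=\{(z,s)\in S^{2n-1}\times S^1\mid |h(z)|\ge\tfrac12,\ h(z)=-|h(z)|\,s^d\}.
\]
Hence $(z,s)\mapsto(s^Jz,s)$ is a diffeomorphism $C_d\to C_{d+2J}$ which commutes
with $\tau$. The induced diffeomorphism $C_d/\tau\to C_{d+2J}/\tau$ is
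$\varphi^J$ on the boundary $Y\times S^1$. By Lemma~\ref{extension} it extends
over $N_d/\tau=Y\times D^2$.
\end{proof}

Next we change the other exponents. For this we need a variant of Levine's
computation \cite{Levine} of the Arf invariant from a characteristic polynomial.

\begin{lem}
\label{arf}
Let $\mu$ be a non-singular quadratic form on a finite dimensional
$\bF_2$-vector space $E$, and let $t$ be an isometry of odd order. Assume that the
characteristic polynomial of $t$ is a square and does not vanish at $1$. Then the
Arf invariant of $\mu$ is $0$.
\end{lem}

\begin{proof}
Let $B$ be the bilinear form of $\mu$. We have $\mu(x+tx)=B(x,tx)$, and $1+t$ is
invertible. So $\mu$ vanishes on every $t$-invariant subspace on which $B$
vanishes. Let $U$ be a maximal such subspace. It is enough to show that
$E'=U^\perp/U$ is zero.

Suppose $E'\ne0$. The $\bF_2[t]$-module $E'$ is semisimple, because $t$ has odd
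order. Let $N\simeq\bF_2[t]/(P)$ be a simple submodule. By the maximality of $U$,
the form $B$ is non-degenerate on $N$, so $N$ is self-dual. Since $E/U^\perp$ is
dual to $U$, the multiplicities of $N$ in $E'$ and in $E$ have the same parity.
Hence $E'$ contains $N\oplus N$.

The field $\Bbbk=\bF_2[t]/(P)$ has the involution $t\mapsto t^{-1}$, which is
non-trivial since $P(1)\ne0$. On $N\oplus N$ the form $B$ is the trace of a
hermitian form of rank $2$ over $\Bbbk$. The norm map of finite fields is
surjective, so this hermitian form has an isotropic line. This contradicts the
maximality of $U$.
\end{proof}

\begin{prop}
\label{exponents}
With the notation of \ref{notation}, assume $d\ge3$. Then $Q(a;d)$ is
diffeomorphic to $Q(d)$.
\end{prop}

\begin{proof}
Put $t(z,w)=(z,e^{2\pi\sqrt{-1}/d}w)$. Below, ``equivariant'' refers to the group
generated by $\tau$ and $t$.

\textbf{Step 1.} We construct a cobordism. Consider
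\[
F_\ep=\sum_{i=1}^n(z_i^{2a_i}+\ep_iz_i^2)+w^d
\]
with small $\ep_i>0$. If $a_i=1$, the $i$-th summand has no critical point other
than $0$. If $a_i>1$, its values at the non-zero critical points have a common
absolute value $m_i>0$, which tends to $0$ with $\ep_i$. Choose the $\ep_i$ so
that each $m_i$ is more than twice the next one. Then no non-empty sum of such
values, one for each of some indices $i$, is zero. So the origin is the only
singular point of $F_\ep=0$.

In the equivariant local coordinates
$z_i'=z_i(\ep_i+z_i^{2a_i-2})^{1/2}$ and $w$ we have $F_\ep=h(z')+w^d$. Let
$\widetilde W$ be the part of $\{F_\ep=0\}$ in the closed unit ball and outside a
small open ball for the coordinates $(z',w)$. The boundary of $\widetilde W$ is
equivariantly diffeomorphic to $\Sigma(d)\sqcup\Sigma(a;d)$, and $\tau$ acts
freely on $\widetilde W$. So $W=\widetilde W/\tau$ is an oriented cobordism from
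$Q(d)$ to $Q(a;d)$.

Passing to a nearby regular level of $F_\ep$, we obtain an equivariant
decomposition
\[
X(a;d)\simeq X(d)\cup_{\Sigma(d)}\widetilde W.
\]
Since $\Sigma(d)$ is a homotopy sphere, the theorems of van Kampen and
Mayer--Vietoris show that $\widetilde W$ is $(n-1)$-connected and
\begin{equation}
\label{splitting}
H_n(X(a;d))=H_n(X(d))\oplus K,\qquad K:=H_n(\widetilde W).
\end{equation}

\textbf{Step 2.} We make $W$ a normal cobordism. Put $P=\RP^{2n-1}$ and take a
homotopy equivalence $Q(d)\to P$ by \ref{homotopy}. We have
$\pi_1(Q(d))=\pi_1(W)$ and $\pi_i(P)=0$ for $1<i<2n-1$. So the only obstruction to
extending this map over $W$ lies in
\[
H^{2n}(W,Q(d);\bZ)\simeq H_0(W,Q(a;d);\bZ)=0.
\]
The restriction of an extension to $Q(a;d)$ has degree $\pm1$ and is an
isomorphism on $\pi_1$. Hence it is a homotopy equivalence too. With a suitable
orientation of $P$ we get a map $W\to P\times[0,1]$ of degree one. The bundles
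$TP$ and $TW$ are both stably $2n\lambda$, the latter by \eqref{tangent}. This
makes our map a normal map.

It is $n$-connected and its surgery kernel is $K$. By \cite[\S5]{Wall}, $K$ is a
stably free $\bZ[\bZ/2]$-module, and the surgery obstruction is the class of $K$
with its intersection and self-intersection forms. Put
$K_0=K\otimes_{\bZ[\bZ/2]}\bZ$. By Proposition~\ref{Lgroups}, the obstruction is
the Arf invariant of the induced quadratic form $\mu$ on $K_0/2K_0$.

\textbf{Step 3.} We show that this invariant vanishes. The self-intersection of a
class in $K=\pi_n(W)$ is computed on an immersed sphere whose regular homotopy
class is fixed by the stable framing \eqref{tangent}. By \ref{framing}, $t$
preserves this framing up to homotopy. It also preserves the orientation and
commutes with $\tau$. Therefore $t$ is an isometry of $\mu$.

By the Thom--Sebastiani theorem, the eigenvalues of $t$ on $H_n(X(a;d);\bC)$ are
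the $d$-th roots of unity other than $1$, each with multiplicity
$\prod(2a_i-1)$. By \eqref{splitting}, each has multiplicity $\prod(2a_i-1)-1$ on
$K\otimes\bC$. Moreover $\tau$ and $t$ act on different tensor factors, so these
eigenspaces are isomorphic as representations of $\tau$. Since $K$ is stably
free, $K_0$ is a free abelian group of half the rank of $K$. It follows that the
characteristic polynomial of $t$ on $K_0$ is
\[
(1+T+\dots+T^{d-1})^{l},\qquad l=\frac12\Bigl(\prod_{i=1}^n(2a_i-1)-1\Bigr).
\]
As $a_i$ is odd, $2a_i-1\equiv1\pmod4$. So $l$ is even. As $d$ is odd, the
reduction of this polynomial modulo $2$ does not vanish at $1$. By
Lemma~\ref{arf} the obstruction is zero.

Now $\dim W\ge6$, so surgery in the interior turns $W$ into an $s$-cobordism.
The $s$-cobordism theorem completes the proof.
\end{proof}

\begin{thm}
\label{projective}
For every $k\ge1$ and every odd $d\ge1$, the homotopy projective space $Q(d)$ of
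dimension $4k+1$ has a sequence of Sasaki--Einstein metrics with volumes tending
to $0$. In particular its moduli space of Einstein metrics has infinitely many
components.
\end{thm}

\begin{proof}
The case $k=1$ is contained in Theorem~\ref{five}, whose proof does not use this
section. Let $k\ge2$. Take a large $d'\equiv d\pmod{2J}$. We choose the other
exponents as in \cite[\S3.1]{LST}. Put $a_1=a_2=1$. By the prime number theorem
there are distinct odd primes $a_3,\dots,a_n$ with
\[
\frac{n-2}{2(n-1)}\,d'<a_i<\frac{d'}2.
\]
Since $n\ge5$, we have $2<d'/a_i<3$, so $a_i\nmid d'$. By
Propositions~\ref{exponents} and \ref{periodic},
\[
Q(a;d')\simeq Q(d')\simeq Q(d).
\]
The largest exponent is $d'$, and
\[
1<\sum_{i=1}^n\frac1{2a_i}+\frac1{d'}<1+\frac{n-1}{d'}+\frac1{d'}=1+\frac n{d'}.
\]
So $\Sigma(a;d')$ is Sasaki--Einstein by Proposition~\ref{LST}. The weight
$d'a_1\cdots a_n/a_i$ of $z_i$ is odd and the weight $2a_1\cdots a_n$ of $w$ is
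even. Hence $\tau$ belongs to the Reeb flow, and the structure descends to
$Q(a;d')$. By \ref{volume} its volume tends to $0$ as $d'\to\infty$.
\end{proof}

\section{Homotopy lens spaces of dimension five}

\begin{say}
\label{rho}
Let $m\ge3$, let $g$ be a generator of $\bZ/m$, and put
$\zeta=e^{2\pi\sqrt{-1}/m}$. For $\xi\in S^1\setminus\{1\}$ put
$c(\xi)=(\xi+1)/(\xi-1)$. Then
\[
c(\xi^{-1})=-c(\xi),\qquad 1-c(\zeta)^2=\frac1{\sin^2(\pi/m)}.
\]
Let $\bZ/m$ act on a compact oriented manifold $X$ of dimension $2$ or $6$,
preserving the orientation, freely outside finitely many interior fixed points.
Denote the rotation numbers of $g$ at a fixed point $z$ by $\xi_j(z)$, and the
equivariant signature by $\Sign(g,X)$. By the $G$-signature theorem
\cite[\S\S6, 7]{AS}, the number
\begin{equation}
\label{defect}
\sum_z\prod_jc(\xi_j(z))-\Sign(g,X)
\end{equation}
is zero if $X$ is closed. In general it is the value at $g$ of the
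Atiyah--Singer invariant of $M=\partial X/g$; we denote it by $\rho(M)$. The
invariant is defined for every free orientation preserving action on a closed
manifold of odd dimension, and it is a topological invariant of the action
\cite[\S14B]{Wall}.

Let $p,q\ge2$ be coprime integers with $m\mid p$, and let $b$ be prime to $m$. By
\ref{suspension} the link of $F=uv+x^p+y^q$ is a homotopy $5$-sphere, so it is
$S^5$. Let $g$ act by
\[
g(u,v,x,y)=(\zeta u,\ \zeta^{-1}v,\ \zeta^bx,\ y).
\]
A non-trivial power of $g$ fixes only the $y$-axis, which does not meet the link.
Denote the quotient by $M(p,q;b)$. The weights of $(x,y)$ are $(q,p)$ and $q$ is
prime to $m$, so $g$ belongs to $H$. Thus $M(p,q;b)$ is Sasaki--Einstein whenever
$2p>q$ and $2q>p$. Let $L(b)$ be the linear lens space with the rotation numbers
$(\zeta,\zeta^{-1},\zeta^b)$.
\end{say}

\begin{lem}
\label{value}
Assume $q\equiv\ep\pmod m$, where $\ep=\pm1$. Then there is a homotopy
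equivalence $M(p,q;b)\to L(b)$ of degree $\ep$ which induces the identity on
$\bZ/m$, and
\[
\rho(M(p,q;b))=c(\zeta^b)\Bigl(\frac q{\sin^2(\pi/m)}-\ep\Bigr).
\]
\end{lem}

\begin{proof}
The action on $X_F$ is free outside $q$ fixed points on the $y$-axis. Each of them
has the rotation numbers $(\zeta,\zeta^{-1},\zeta^b)$. Removing small invariant
balls around them, we see that $[M(p,q;b)]=q[L(b)]$ in $H_5(B\bZ/m)$. The first
assertion follows from \ref{homotopy}.

Let $C$ be the smooth completion of the curve $x^p+y^q=1$, on which $g$ acts by
$(\zeta^bx,y)$. It has one point at infinity, so $H_1(C)=H_1(X_{x^p+y^q})$. There
are $q$ fixed points with $x=0$, each with the rotation number $\zeta^b$. The
rotation number $\xi$ at infinity satisfies $\xi^m=1$ and $\xi^{-q}=\zeta^b$,
because $x$ has a pole of order $q$ there. So $\xi=\zeta^{-\ep b}$, and
\[
\Sign(g,C)=(q-\ep)\,c(\zeta^b).
\]
By \ref{suspension}, $\Sign(g,X_F)=-\Sign(g,C)$. Hence \eqref{defect} for $X_F$
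equals
\[
-q\,c(\zeta)^2c(\zeta^b)+(q-\ep)\,c(\zeta^b),
\]
which is the required value.
\end{proof}

\begin{cor}
Let $L$ be a $5$-dimensional lens space with fundamental group of order $m\ge3$.
Then there are infinitely many pairwise non-homeomorphic Sasaki--Einstein
manifolds homotopy equivalent to $L$.
\end{cor}

\begin{proof}
The homotopy type of a lens space is determined by the product of its weights
modulo $m$. So $L$ is homotopy equivalent to some $L(b)$. The manifolds
$M(mj,mj+1;b)$, $j\ge1$, are Sasaki--Einstein and homotopy equivalent to $L(b)$.
Since $m\ge3$, we have $c(\zeta^b)\ne0$, and $|\rho|$ tends to infinity with $j$
by Lemma~\ref{value}. But the maximum of $|\rho|$ over all generators of the
fundamental group is a homeomorphism invariant.
\end{proof}

For $m=3$ our examples exhaust all possibilities.

\begin{thm}
\label{three}
The quotient of $S^5$ by any free smooth action of $\bZ/3$ has a Sasaki--Einstein
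metric. More precisely, it is diffeomorphic to $L(1)$ or to $M(q-\ep,q;1)$ for
some $q\ge2$ and $\ep=\pm1$ with $q\equiv\ep\pmod3$.
\end{thm}

\begin{proof}
Put $L=L(1)$ and $c=c(\zeta)=-\sqrt{-1}/\sqrt3$. By \ref{homotopy} the quotient is
homotopy equivalent to $L$. So it is enough to describe the smooth structure set
$\mathcal S(L)$. A homotopy equivalence $M\to L$ determines an orientation of $M$
and a generator of $\pi_1(M)$. Thus $\rho$ is a function on $\mathcal S(L)$.

The groups $\pi_i(G/O)$ for $i=1,\dots,5$ are $0$, $\bZ/2$, $0$, $\bZ$, $0$. We
have $H^2(L;\bZ/2)=0$ and $H^4(L;\bZ)=\bZ/3$. So $[L,G/O]$ has at most three
elements. By the surgery exact sequence, $\mathcal S(L)$ consists of at most three
orbits of $L_6(\bZ[\bZ/3])$. The subgroup $L_6(\bZ)$ acts by connected sum with a
homotopy $5$-sphere, hence trivially. An element of $L_6(\bZ[\bZ/3])$ changes
$\rho$, up to a fixed sign, by the value of its multisignature at $g$. For a
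generator of the summand $\bZ$ in Proposition~\ref{Lgroups} this value is
$\pm4(\zeta-\zeta^{-1})=\mp12c$. Therefore $\rho$ maps each orbit bijectively onto
a coset of $12c\,\bZ$.

For each integer $j\equiv1\pmod3$ we define an oriented manifold $N_j$. Put
$N_1=L$. For $j\ne1$ write $j=\ep q$ with $q\ge2$ and $\ep=\pm1$. Let $N_j$ be
$M(q-\ep,q;1)$ with the orientation multiplied by $\ep$. By Lemma~\ref{value},
$N_j$ represents an element of $\mathcal S(L)$ with
\[
\rho(N_j)=c\,\Bigl(\frac{4j}3-1\Bigr).
\]
This holds for $j=1$ as well, since $\rho(L)=-c^3=c/3$. These values fill the set
$c/3+4c\,\bZ$, which is the union of three cosets of $12c\,\bZ$. Hence there are
exactly three orbits, $\rho$ is injective on $\mathcal S(L)$, and every element of
$\mathcal S(L)$ is represented by some $N_j$.

Finally, $L$ has the round metric. For $j\ne1$ the pair $(p,q)=(q-\ep,q)$ consists
of consecutive integers which are at least $2$. So $2p>q$ and $2q>p$, and $N_j$ is
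Sasaki--Einstein by \ref{rho}.
\end{proof}

\section{Five-manifolds with fundamental group of order two}
This section is devoted to the next theorem.

\begin{thm}
\label{five}
Let $M$ be a closed orientable $5$-manifold with $\pi_1(M)=\bZ/2$. Assume that
$\pi_2(M)$ is torsion-free and that $\pi_1(M)$ acts trivially on it. Then the
following conditions are equivalent:
\begin{enumerate}
\item[(i)] the universal cover of $M$ is spin;
\item[(ii)] $M$ has a Sasaki--Einstein metric;
\item[(iii)] $M$ has a sequence of Sasaki--Einstein metrics with volumes tending
to $0$.
\end{enumerate}
The metrics in {\rm(iii)} come from the singularities in Table~\ref{table}.
\end{thm}

\subsection{Notation}
For $M$ as in the theorem, $H_2(M)\simeq\pi_2(M)$. Put $r(M)=\rk H_2(M)$. Assume
that the universal cover is spin. Following \cite{HS}, we say that $M$ is of
\textsl{type} II if $w_2(M)=0$, and of \textsl{type} III otherwise.

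Let $M$ be of type III, and let $P\subset M$ be the zero set of a transverse
section of $\lambda$. A spin structure on $TM\oplus2\lambda$ induces a
$\Pin^+$-structure on $P$. The group $\Omega_4^{\Pin^+}$ is $\bZ/16$, and the two
$\Pin^+$-structures on $\RP^4$ represent $\pm1$. The class of $P$ is an invariant
$\kappa(M)\in(\bZ/16)/\pm$ of $M$ (see \cite[\S\S2, 3]{HS}).

\begin{prop}[{\cite[Theorems 3.1 and 3.6]{HS}}]
\label{HS}
A manifold of type {\rm II} is determined up to diffeomorphism by $r$, and $r$ is
odd. A manifold of type {\rm III} is determined up to diffeomorphism by
$(r,\kappa)$, and $r+\kappa$ is odd.
\end{prop}

For the manifolds $Q(d)$ of dimension $5$, the invariant $\kappa$ was computed by
Geiges and Thomas \cite{GT}. Part (ii) of the next lemma extends their result.

\begin{lem}
\label{invariants}
Let $F=uv+f(x,y)$ be as in \ref{suspension}, where $f=0$ has $r+1$ branches.
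Assume that $D$ is even and $\alpha$ is odd. Put $\tau=(-1,-1)\in H$ and
$M=\Sigma_F/\tau$. In each of the following cases $\tau$ acts freely, $M$
satisfies the assumptions of Theorem~\ref{five}, and $r(M)=r$.
\begin{enumerate}
\item[(i)] If $\beta$ is odd, then $M$ is of type {\rm II}.
\item[(ii)] If $\beta$ is even and $f(0,y)=y^q$, then $M$ is of type {\rm III}
and $\kappa(M)=\pm q$.
\end{enumerate}
\end{lem}

\begin{proof}
The involution $\tau$ preserves $F$. In the case (i) it is $-1$ on $\bC^4$. In the
case (ii) it is $(-u,-v,-x,y)$, and its fixed locus, the $y$-axis, does not meet
$\Sigma_F$. So the action is free. Since $H$ is connected, $\tau$ preserves the
orientation and acts trivially on $\pi_2(\Sigma_F)=H_2(\Sigma_F)\simeq\bZ^r$.

By \ref{framing}, $TM$ is stably $8\lambda$ in the case (i) and $6\lambda$ in the
case (ii). Hence $\Sigma_F$ is spin, and $w_2(M)$ is $0$ and $w_1(\lambda)^2$
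respectively. The latter class is non-zero, because
$H^2(\pi_1(M);\bZ/2)\to H^2(M;\bZ/2)$ is injective. This determines the types.

In the case (ii), $\tau$ has exactly $q$ fixed points on $X_F$. Remove small
balls of the same radius around them and divide by $\tau$. We get an oriented
cobordism $W$ from $q$ copies of $\RP^5$ to $M$. By \eqref{tangent},
$TW\oplus2\lambda$ is stably $8\lambda$. Give it the spin structure pulled back
from a spin structure on $8\lambda$ over $\RP^\infty$.

The elements $(1,t)\in H$ with $t^D=1$ preserve $F$. They permute the fixed points
transitively, because $D=q\beta$. They preserve the orientation of $W$, and by
\ref{framing} they preserve the spin structure. So the $q$ copies of $\RP^5$ are
isomorphic together with these structures, and they all give the same generator
$\pm1$ of $\Omega_4^{\Pin^+}$. The zero set of a transverse section of $\lambda$
over $W$ is a $\Pin^+$-cobordism. It shows that $\kappa(M)=\pm q$.
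\end{proof}

\begin{table}[ht]
\caption{The polynomials $F=uv+f(x,y)$; the integer $j$ is odd}
\label{table}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|ccccc|}
\hline
No.&type&$r$&$f$&$(\alpha,\beta)$&$\kappa$\\ \hline
1&II&odd&$x^{(r+1)(j+2)}+y^{(r+1)j}$&$(j,\,j+2)$&\\
2&III&even&$x^{(r+1)(j+1)}+y^{(r+1)j}$&$(j,\,j+1)$&$\pm(r+1)j$\\
3&III&odd&$x^{r(j+1)}y+y^{rj+1}$&$(j,\,j+1)$&$\pm(rj+1)$\\ \hline
\end{tabular}
\end{table}

\begin{proof}[Proof of Theorem~\ref{five}]
Clearly (iii) implies (ii). The cone over a simply connected Sasaki--Einstein
$5$-manifold has holonomy in $SU(3)$, so such a manifold is spin. Thus (ii)
implies (i).

Assume (i) and put $r=r(M)$. Let $j$ be a large odd integer. In each row of
Table~\ref{table} the weights $\alpha,\beta$ are coprime, $\alpha$ is odd and $D$
is even. The curve $f=0$ has $r+1$ branches; in No.~3 these are $y=0$ and the $r$
branches of $x^{r(j+1)}+y^{rj}=0$. So by Lemma~\ref{invariants} the quotient
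$M_j=\Sigma_F/\tau$ has the invariants shown in the table.

As $j\to\infty$, the exponents $p$, $q$ of $f$ tend to infinity and $p/q\to1$.
Hence the inequalities of Proposition~\ref{CS} hold for large $j$. Since
$\tau\in H$, the manifold $M_j$ is Sasaki--Einstein, and its volume tends to $0$
by \ref{volume}. It remains to find infinitely many $j$ with $M_j\simeq M$. We use
Proposition~\ref{HS}.

\textit{Type} II. Here $r$ is odd. Take No.~1 with any $j$.

\textit{Type} III, \textit{$r$ even.} Here $\kappa(M)$ is odd. Since $r+1$ is a
unit modulo $16$, the number $(r+1)j$ runs through every odd class modulo $16$
infinitely often. Take No.~2.

\textit{Type} III, \textit{$r$ odd.} Here $\kappa(M)$ is even. Since $r$ is a unit
modulo $16$, the number $rj+1$ runs through every even class modulo $16$
infinitely often. Take No.~3.
\end{proof}

The manifolds with $r=0$ are the homotopy projective spaces, with
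$\kappa=\pm1,\pm3,\pm5,\pm7$. The first and the last of them are homeomorphic
\cite[Theorem 3.4]{HS}. Hence we obtain:

\begin{cor}
Every closed smooth manifold homotopy equivalent to $\RP^5$ has infinitely many
non-isometric Sasaki--Einstein metrics. In particular there is a Sasaki--Einstein
manifold which is homeomorphic but not diffeomorphic to $\RP^5$.
\end{cor}

\end{document}
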